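\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{operation}{Operation}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.15in}}

\title{A $5/6$-approximation algorithm for the maximum weight internal spanning tree problem on claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the maximum weight internal spanning tree (MwIST) problem, one looks for a spanning tree of a vertex-weighted graph whose non-leaf vertices are as heavy as possible.
Chen, Lin, Wang, Chen and Wang obtained the approximation ratios $1/2$ for general graphs and $7/12$ for claw-free graphs.
The best ratio in the literature for either class is now $7/10$.
We give a deterministic $5/6$-approximation algorithm for claw-free graphs, with no assumption on degrees or weights.
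It rests on a sharp structural result: every $2$-connected claw-free graph with at least $118$ vertices has a spanning tree whose internal vertices carry at least $5/6$ of the \emph{total} weight, and $5/6$ cannot be replaced by a larger constant.
Our rounding method also solves MwIST exactly whenever each edge joining two vertices of degree at least three lies in an edge cut of size at most two.
\end{abstract}

\section{Introduction}

An instance of the \emph{maximum weight internal spanning tree} (MwIST) problem consists of a connected simple graph $G=(V,E)$ on $n$ vertices and a nonnegative rational weight $w(v)$ for each $v\in V$.
A vertex is \emph{internal} in a tree if its degree there is at least two.
For a spanning tree $T$, let $w(T)$ be the total weight of its internal vertices.
The task is to maximize $w(T)$.
We write $w(V)$ for the total weight of all vertices.

The case of unit weights, known as MIST, already contains the Hamiltonian path problem.
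Prieto and Sloper~\cite{PS03} approximated it within $1/2$.
Salamon and Wiener~\cite{SW08} reached that ratio in linear time, and also obtained $2/3$ on \emph{claw-free} graphs, the graphs in which no vertex has three pairwise nonadjacent neighbors.
The general ratio for MIST then rose to $3/5$~\cite{KS15}, $2/3$~\cite{LCCW17}, $3/4$~\cite{LZ14} and $13/17$~\cite{CHGW18}.

The weighted problem was first studied by Salamon~\cite{Sal09}, whose results include a ratio of $1/2$ for claw-free graphs without leaves.
Knauer and Spoerhase~\cite{KS15} obtained $1/(3+\epsilon)$ for all graphs.
Chen, Lin, Wang, Chen and Wang~\cite{CLWCW19} bounded the optimum by the weight of a matching, and derived the ratios $1/2$ for general graphs and $7/12$ for claw-free graphs.
They asked for improvements, in particular on claw-free graphs.
Biniaz~\cite{Bin22} used depth-first search to reach $3/5-\epsilon$ on claw-free graphs of minimum degree at least three, and $3/4-\epsilon$ on cubic graphs.
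His guarantees are relative to $w(V)$.
Most recently, Zhang and Zhang~\cite{ZZ26} obtained $7/10$ for all graphs by maximum-entropy rounding of a sparse fractional spanning tree.
As far as we know, this is also the best ratio in the literature for claw-free graphs.

We raise the ratio for claw-free graphs to $5/6$ (Theorem~\ref{thm:approx}).
The problem splits over the blocks of $G$, and small blocks can be solved by enumeration.
In a large claw-free block we find a tree of weight at least $5/6$ of the total (Theorem~\ref{thm:total}), and this constant is optimal (Theorem~\ref{thm:tight}).
On the way we obtain an exact algorithm for a class of graphs that may contain claws (Theorem~\ref{thm:exact}).
We do not improve the ratio for arbitrary graphs.

The algorithm first finds, inside the block, a spanning copy of the line graph of a bridgeless multigraph of maximum degree three.
It then cuts this multigraph into a tree.
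A long path of the multigraph can be cut in at least three places, each costing one vertex.
A short path can be cut for free, but the cut uses up a resource at both of its ends, which takes the problem outside matroid intersection.
We arrange that every short path lies in a $2$-edge cut, and show that the natural linear program then remains integral.

Three ingredients have precedents.
Degree constraints on a stable set are known to reduce to matroid intersection; see~\cite{BHHM22}.
Gluing convex combinations across small edge cuts is a standard device for the traveling salesman problem~\cite{CNP85}.
Ku\v{z}el and Teska~\cite{KT11} proved that every $2$-connected claw-free graph has a $2$-connected spanning subgraph of maximum degree at most three.
We need an algorithmic version with further properties, and prove it below.

\section{An exact algorithm}\label{sec:exact}

We begin by reducing the problem to blocks.
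For a block $B$ of $G$, let $w_B$ be the restriction of $w$ to $B$, with the weights of the cut vertices of $G$ changed to $0$.

\begin{lemma}\label{lem:blocks}
Let $\alpha\le 1$.
If $T_B$ is an $\alpha$-approximate solution of the instance $(B,w_B)$ for each block $B$, then the union of the trees $T_B$ is an $\alpha$-approximate solution of $(G,w)$.
\end{lemma}
\begin{proof}
The spanning trees $T$ of $G$ are exactly the unions of one spanning tree from each block.
A cut vertex is internal in all of them, and every other vertex has all its edges in one block.
Hence $w(T)$ equals the weight of the cut vertices plus $\sum_B w_B(T\cap B)$.
\end{proof}

Let $J$ be a $2$-edge-connected loopless multigraph.
We call its vertices \emph{nodes}.
For a set $U$ of nodes, $\bar U$ is its complement, $E(U)$ is the set of edges inside $U$, and $\delta(U)$ is the set of edges between $U$ and $\bar U$.
If $|\delta(U)|=2$, we call $\delta(U)$ a \emph{$2$-cut}.
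Both sides of a $2$-cut are connected, because at least two edges leave each component of a side.
We write $J/\bar U$ for the multigraph obtained by contracting $\bar U$ to one node and discarding loops.
It is again $2$-edge-connected.

An edge $g$ is \emph{critical} if it lies in a $2$-cut.
Equivalently, $J-g$ has a bridge; equivalently, some edge $h\ne g$ lies on every cycle through $g$.

\begin{lemma}\label{lem:inherit}
Let $\delta(U)=\{e,f\}$ be a $2$-cut.
If $g\in E(U)$ is critical in $J$, then it is critical in $J/\bar U$.
\end{lemma}
\begin{proof}
Let $h\neq g$ lie on every cycle of $J$ through $g$.
A cycle of $J/\bar U$ either lies inside $U$, or contains $e$ and $f$ and extends to a cycle of $J$ by a path in $\bar U$.
So if $h\notin E(\bar U)$, then every cycle of $J/\bar U$ through $g$ contains $h$.
If $h\in E(\bar U)$, then no cycle through $g$ lies inside $U$, and every cycle of $J/\bar U$ through $g$ contains $e$.
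\end{proof}

Both of our algorithms solve the following \emph{cutting problem}.
Each node $X$ of $J$ has an integer capacity $\kappa(X)\ge 0$.
Each edge $e$ has a finite set $O_e$ of \emph{options}.
An option has a cost, and it \emph{occupies} none, one or both of the ends of its edge.
A \emph{selection} consists of the complement $F$ of a spanning tree of $J$, together with one option from $O_e$ for each $e\in F$.
It is a \emph{cutting} if each node $X$ is occupied by at most $\kappa(X)$ of the chosen options.
We want a cutting of minimum total cost.

The linear relaxation has a variable $y_o\ge0$ for each option.
With $y(e)=\sum_{o\in O_e}y_o$, its constraints are
\begin{align}
&(1-y(e))_{e\in E(J)}\ \text{ lies in the spanning tree polytope of } J,\label{eq:tree}\\
&\textstyle\sum_{o\text{ occupies }X}\,y_o\le\kappa(X)\quad\text{for every node }X.\label{eq:cap}
\end{align}
Call an edge \emph{double} if one of its options occupies both of its ends.

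\begin{lemma}\label{lem:integral}
Suppose that every double edge is critical.
Then for every $y\ge 0$ satisfying \eqref{eq:tree} and \eqref{eq:cap}, there is a random cutting that contains each option $o$ with probability $y_o$.
\end{lemma}
\begin{proof}
We use induction on the number of double edges.

Suppose first that there are none.
Consider two matroids on the set of options.
The first is the cographic matroid of $J$, with each edge replaced by its options as parallel elements.
The second is the partition matroid given by the capacities.
The vector $y$ lies in both independence polytopes.
By Edmonds' matroid intersection theorem~\cite{Edm70}, it is a convex combination of common independent sets.
Each of these has at most $|E(J)|-|V(J)|+1$ elements, and by \eqref{eq:tree} this is also their average size.
So each of them is a cutting.

Now let $e$ be a double edge, and let $\delta(U)=\{e,f\}$.
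By \eqref{eq:tree} there is a random selection $S$ with marginals $y$, which may violate the capacities.
Indeed, we can draw the spanning tree first, and then give each missing edge $g$ the option $o\in O_g$ with probability $y_o/y(g)$.

We assign a \emph{state} to every selection.
If its tree misses $e$ or $f$, then it misses only one of them and induces a spanning tree on each side.
The state is then the option chosen for the missing edge.
If the tree contains both $e$ and $f$, then it induces a spanning tree on one side and a forest with two components on the other.
The state is then ``$U$ is split'' or ``$\bar U$ is split'', accordingly.

Form a cutting problem on $J/\bar U$ as follows.
Keep the capacities in $U$ and the options of the edges in $E(U)\cup\{e,f\}$, but let these options occupy only their nodes in $U$.
Give $e$ one new option that occupies nothing and stands for ``$\bar U$ is split''.
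Restrict $S$ to $J/\bar U$, adding the new option when $\bar U$ is split.
In each state this gives a selection of $J/\bar U$.
Its marginals therefore satisfy \eqref{eq:tree}, and they satisfy \eqref{eq:cap} because $y$ does.
The double edges of the new problem lie in $E(U)$.
So there are fewer of them, and they are critical by Lemma~\ref{lem:inherit}.
By induction, there is a random cutting $S_1$ of $J/\bar U$ with the same marginals.

The cutting $S_1$ contains at most one option of $e$ or $f$.
Let its state be that option, or ``$U$ is split'' if there is none.
The distribution of this state is determined by the marginals, so it equals the distribution of the state of $S$.
In the same way we obtain a random cutting $S_2$ of $J/U$, whose state also has this distribution.

Couple $S_1$ and $S_2$ so that their states agree, take their union, and discard the new options.
The result has marginals $y$.
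It respects the capacities, since each node is occupied exactly as it is in $S_1$ or in $S_2$.
It remains to check that the uncut edges form a spanning tree.
If the state is an original option of $e$ or $f$, they form a spanning tree on each side, together with the other edge of the $2$-cut.
If $\bar U$ is split, they form a spanning tree of $U$ together with a spanning tree of $J/U$.
The last case is symmetric.
\end{proof}

Under the hypothesis of Lemma~\ref{lem:integral}, every vertex of the relaxation is a cutting.
The spanning tree polytope has a polynomial-time separation algorithm, so the ellipsoid method finds an optimal vertex in polynomial time~\cite{GLS88}.
This gives the following.

\begin{corollary}\label{cor:solve}
If every double edge is critical, then a minimum-cost cutting can be found in polynomial time, provided that a cutting exists.
\end{corollary}

\begin{theorem}\label{thm:exact}
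MwIST is solvable in polynomial time on graphs in which every edge joining two vertices of degree at least three lies in an edge cut of size at most two.
These include all minimally $2$-edge-connected graphs.
\end{theorem}
\begin{proof}
The hypothesis passes to the blocks.
By Lemma~\ref{lem:blocks} we may therefore assume that $G$ is $2$-connected.
Take $J=G$ and $\kappa(v)=d_G(v)-2$.
Give each edge one option for every subset of those of its ends that have degree at least three.
The option occupies this subset, and its cost is the total weight of the ends that it does not occupy.
The double edges are critical by hypothesis.

Fix a spanning tree.
It misses at most $d_G(v)-1$ edges at $v$, with equality exactly when $v$ is a leaf.
The choices at different vertices are independent, so the cheapest cutting with this tree pays $w(v)$ once for each leaf $v$ and nothing else.
Now apply Corollary~\ref{cor:solve}.
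\end{proof}

\section{A $5/6$-approximation algorithm for claw-free graphs}\label{sec:claw}

Until Theorem~\ref{thm:approx}, the graph $G$ is $2$-connected and claw-free, and $n\ge118$.

We maintain a $2$-connected spanning subgraph $H$, starting with $H=G$.
Call $H$ \emph{minimal} if no edge can be deleted without destroying $2$-connectivity.
Dirac~\cite{Dir67} and Plummer~\cite{Plu68} proved that in a minimally $2$-connected graph, no cycle has a chord and every cycle contains a vertex of degree two.

\begin{lemma}\label{lem:three}
Let $H$ be minimal and let $d_H(z)\ge3$.
Then no path of $H-z$ contains three $H$-neighbors of $z$, and no two $H$-neighbors of $z$ are adjacent in $H$.
\end{lemma}
\begin{proof}
A path through three neighbors gives a cycle through $z$ with a chord.
If two neighbors $a,b$ are adjacent in $H$, take a shortest path in $H-z$ from a third neighbor to $\{a,b\}$ and extend it by $ab$.
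This path contains three neighbors.
\end{proof}

\begin{operation}\label{op:slide}
Let $H$ be minimal, let $d_H(z)\ge3$, and let $a,b$ be $H$-neighbors of $z$ that are adjacent in $G$.
Replace the edge $za$ by $ab$.
The resulting graph $H'$ is $2$-connected.
\end{operation}
\begin{proof}
We check that $H'-v$ is connected for every vertex $v$.
For $v\in\{z,a\}$ it contains $H-v$.
For any other $v$, it suffices to join $z$ to $a$ in $H'-v$.
If $v\ne b$, use the path $z,b,a$.
If $v=b$, let $c$ be a third $H$-neighbor of $z$, and take a path from $c$ to $a$ in $H-z$.
By Lemma~\ref{lem:three} it avoids $b$.
Together with $zc$, it joins $z$ to $a$.
\end{proof}

Operation~\ref{op:slide} moves one unit of degree from $z$ to $b$ and changes no other degree.
Define the \emph{excess} of $H$ as $\sum_v\max\{d_H(v)-3,0\}$.

\begin{lemma}\label{lem:degree}
If $H$ is minimal and has positive excess, then at most $n$ applications of Operation~\ref{op:slide} give a graph that is not minimal or has smaller excess.
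\end{lemma}
\begin{proof}
Start at a vertex $z_0$ of degree at least four.
At a vertex $z_i$ of degree at least four, choose three $H$-neighbors, different from $z_{i-1}$ if $i>0$.
Since $G$ is claw-free, two of them, $a$ and $b$, are adjacent in $G$.
Apply Operation~\ref{op:slide} and put $z_{i+1}=b$.
If $b$ had degree two, the excess has dropped and we stop.
We also stop if the new graph is not minimal.
Otherwise the excess is unchanged, $b$ now has degree at least four, and we continue from $b$.

Whenever a step begins, $z_0,\dots,z_i$ is a path of the current graph and all its vertices have degree at least three.
To see this inductively, note that $b\ne z_{i-1}$ by choice.
Also $b$ is not an earlier vertex of the path, since otherwise a minimal graph would have a cycle with no vertex of degree two.
Finally, the deleted edge $z_ia$ is not on the path.
So the process takes at most $n$ steps.
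\end{proof}

Once all degrees are at most three, we use a second operation.
Recall that a connected graph of maximum degree at most three that has a cut vertex also has a bridge.

\begin{operation}\label{op:diamond}
Let $H$ be minimal with maximum degree three, and let $za$ be an edge of $H$ whose ends both have degree three.
Suppose that $z$ has an $H$-neighbor $b\ne a$ with $ab\in E$, and that $a$ has an $H$-neighbor $b'\ne z$ with $zb'\in E$.
Replace the three edges $za,zb,ab'$ by the two edges $ab,zb'$.
The resulting graph $H'$ is $2$-connected and has maximum degree at most three.
\end{operation}
\begin{proof}
By Lemma~\ref{lem:three}, the two new edges are not in $H$.
No degree increases.

By minimality $H-za$ has a cut vertex, and hence a bridge $g$.
So $\{za,g\}=\delta(U)$ for a set $U$ with $z\in U$ and $a\notin U$.
The edge $g$ is not incident with $z$.
Otherwise the third edge at $z$ would lie inside $U$, and deleting $z$ would separate the nonempty set $U-z$ from $a$.
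Thus both neighbors of $z$ other than $a$ lie in $U$.
A path between them in $H-z$ stays in $U$, because only $g$ crosses the cut in $H-z$.
Hence $zb$ lies on a cycle $C$ inside $U$.
Symmetrically, $ab'$ lies on a cycle $C'$ inside $\bar U$.

In $H'$, the paths $C-zb$ and $C'-ab'$ and the two new edges form a single cycle.
Contracting the vertex set of this cycle gives the same multigraph in $H'$ as in $H$, and that multigraph has no bridge.
Hence $H'$ is connected and bridgeless, and therefore $2$-connected.
\end{proof}

A \emph{frame} of $G$ is a $2$-edge-connected loopless multigraph $K$ such that
\begin{itemize}
\item every node of $K$ has degree two or three, and
\item the edge set of $K$ is $V$, and any two edges of $K$ that share a node are adjacent as vertices of $G$.
\end{itemize}
In other words, the line graph of $K$ is a spanning subgraph of $G$.

\begin{lemma}\label{lem:frame}
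A frame of $G$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Repeat the first applicable one of the following steps: delete an edge of $H$ while keeping it $2$-connected; apply Lemma~\ref{lem:degree}; apply Operation~\ref{op:diamond}.
Lemma~\ref{lem:degree} preserves the number of edges, and it either lowers the excess or is followed by a deletion.
The other two steps lower the number of edges.
So the process stops after $O(|E|^2)$ steps.
At that point $H$ is minimal, its maximum degree is at most three, and Operation~\ref{op:diamond} does not apply.

For each vertex $z$ of degree three, choose two $H$-neighbors $a,b$ that are adjacent in $G$.
Say that the clique $Q_z=\{z,a,b\}$ \emph{covers} the edges $za$ and $zb$.
No edge $za$ is covered by both $Q_z$ and $Q_a$, since Operation~\ref{op:diamond} would then apply.
Regard each remaining edge of $H$ as a clique of size two that covers itself.
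Now every edge of $H$ is covered exactly once, and a vertex belongs to a clique exactly when that clique covers an edge at the vertex.

Every vertex $v$ belongs to exactly two of these cliques.
If $d_H(v)=2$, its two edges are covered by different cliques.
If $d_H(v)=3$, then $Q_v$ covers two of its edges and another clique covers the third.
Let the cliques be the nodes of $K$, and let each $v\in V$ be an edge joining the two cliques that contain it.

The ends of each edge of $H$ lie in a common clique, so $K$ is connected.
If $v$ were a bridge of $K$, then both components of $K-v$ would contain an edge, and no edge of $H-v$ would join these two sets of vertices.
This contradicts the $2$-connectivity of $H$.
\end{proof}

From now on we work with a frame $K$.
Its nodes of degree three are \emph{branch nodes}.
If there are none, then $K$ is a cycle and gives a Hamiltonian cycle of $G$.
Otherwise, suppressing the nodes of degree two yields a cubic $2$-edge-connected multigraph $J$.
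It has no loop, since a loop in a cubic multigraph forces a bridge.

We call the edges of $J$ \emph{threads}.
A thread with ends $X$ and $Y$ is a path of $K$, whose edges $v_1,\dots,v_\ell$, listed from $X$ to $Y$, are vertices of $G$.
Each vertex of $G$ belongs to exactly one thread.
The thread is \emph{short} if $\ell\le2$ and \emph{long} otherwise.

Let $X$ be a branch node with edges $v,q,r$.
To \emph{absorb $v$ into $X$}, remove $v$ from $K$, replace $X$ by two nodes incident with $q$ and $r$ respectively, and join these two nodes by $v$.
Since $v$ is adjacent to $q$ and $r$ in $G$, edges that share a node are still adjacent in $G$.
To \emph{dissolve} a short thread, absorb $v_1$ into $X$.
If $\ell=2$, also absorb $v_2$ into $Y$ and discard the isolated node that remains.

\begin{operation}\label{op:dissolve}
If a short thread is not critical in $J$, dissolve it.
The result is a frame with two fewer branch nodes.
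\end{operation}
\begin{proof}
Deleting the thread leaves a $2$-edge-connected multigraph in which $X$ and $Y$ have degree two.
Each absorption then replaces a node of degree two by an edge, which preserves $2$-edge-connectivity.
\end{proof}

We apply Operation~\ref{op:dissolve} as long as possible.
Suppose that branch nodes remain.
Then \emph{every short thread is critical}.

We now define a cutting problem on $J$ in which all capacities are $1$.
Each option comes with a modification of $K$ and a set of vertices that it \emph{sacrifices}.
Its cost is the weight of that set.
\begin{enumerate}
\item[(a)] A short thread has one option, which dissolves it.
This option occupies both ends and sacrifices nothing.
\item[(b)] A long thread has two options that occupy $X$ alone.
The first moves the end of $v_1$ from $X$ to a new node of degree one, and sacrifices $v_1$.
The second absorbs $v_1$ into $X$, and sacrifices $v_2$.
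Symmetrically, two options occupy $Y$ alone and sacrifice $v_\ell$ and $v_{\ell-1}$, respectively.
\item[(c)] A thread with $\ell\ge14$ has six further options, which occupy nothing.
For $i=1,\dots,6$, the $i$-th one splits the node shared by $v_{2i}$ and $v_{2i+1}$ into two nodes of degree one, and sacrifices these two vertices.
\end{enumerate}
The double edges are exactly the short threads, so Lemma~\ref{lem:integral} and Corollary~\ref{cor:solve} apply.

\begin{lemma}\label{lem:tree}
Every cutting yields, in polynomial time, a spanning tree of $G$ all of whose leaves are sacrificed vertices.
\end{lemma}
\begin{proof}
Carry out the modifications of all chosen options, and call the result $K'$.
A modification changes only the branch nodes that its option occupies, and each branch node is occupied at most once.
So the modifications do not interfere with one another.

The uncut threads form a spanning tree of $J$.
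Each absorption replaces a node by an edge.
Apart from absorbed edges, what remains of a cut thread is at most two paths, each hanging from one of its ends.
Hence $K'$ is a tree with edge set $V$, in which edges sharing a node are adjacent in $G$.
A branch node either keeps at least two edges or becomes two nodes of degree two.
So the only pendant edges of $K'$ are the sacrificed vertices.

For each node of $K'$, join the vertices of $G$ incident with it by a path in $G$.
This is possible because they form a clique.
The union $T$ of these paths is connected and spans $V$.
As $K'$ has $n$ edges and $n+1$ nodes, the paths have $2n-(n+1)=n-1$ edges in total, so $T$ is a tree.
A vertex that is not a pendant edge of $K'$ receives an edge of $T$ from each of its two ends.
These two edges are different, because $K'$ has no parallel edges.
Such a vertex is therefore internal in $T$.
\end{proof}

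To construct a cheap fractional cutting we need many long threads.
The next lemma supplies them, since every noncritical thread is long.

\begin{lemma}\label{lem:count}
Let $J$ be a cubic $2$-edge-connected multigraph with $N$ nodes.
Then $J$ has at least $N/2+2$ noncritical edges.
If $\delta(U)$ is a $2$-cut, then at least $|U|/2+1\ge 2$ of them lie in $E(U)$.
\end{lemma}
\begin{proof}
We use induction on $N$.
If there is no $2$-cut, then all $3N/2\ge N/2+2$ edges are noncritical.

Let $\delta(U)$ be a $2$-cut.
Then $|U|\ge2$, as $J$ is cubic.
Suppress the node of degree two in $J/\bar U$.
This gives a cubic $2$-edge-connected multigraph on $U$, whose edges are $E(U)$ and one new edge.
By induction it has at least $|U|/2+2$ noncritical edges, and at least $|U|/2+1$ of them lie in $E(U)$.
By Lemma~\ref{lem:inherit}, these are noncritical in $J$.
Adding the bounds for $U$ and $\bar U$ gives $N/2+2$.
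\end{proof}

\begin{lemma}\label{lem:fractional}
There is a random cutting that sacrifices each vertex of $G$ with probability at most $1/6$.
\end{lemma}
\begin{proof}
Let $N$ be the number of branch nodes; it is even.
Define $y$ as follows.
\begin{itemize}
\item The option of a short thread gets $1/3$.
\item On a long thread, the two options in (b) that sacrifice $v_1$ and $v_\ell$ get $1/6$ each.
The other two options in (b) get $1/12$ each, and those in (c) get $0$.
\item If $N\le6$, we make one exception.
There are at most nine threads and $n>9\cdot13$, so some thread has $\ell\ge14$.
On one such thread, the six options in (c) get $1/6$ each and those in (b) get $0$.
\end{itemize}
The options that sacrifice any given vertex have total value at most $1/6$.
This includes the middle vertex of a thread with $\ell=3$, which gets $1/12+1/12$.
Each thread contributes at most $1/3$ to the capacity constraint at each of its ends, so \eqref{eq:cap} holds.

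Put $x_e=1-y(e)$.
Then $x_e=2/3$ on short threads, $x_e=0$ on the exceptional thread, and $x_e=1/2$ on the other long threads.
We claim that
\begin{equation}\label{eq:forest}
x(E(U))\le|U|-1\qquad\text{for every nonempty set $U$ of nodes of $J$.}
\end{equation}
Let $\lambda(U)$ be the number of long threads in $E(U)$.
Since $J$ is cubic, $|E(U)|=(3|U|-|\delta(U)|)/2$, and therefore
\[
x(E(U))\le\frac23|E(U)|-\frac{\lambda(U)}6=|U|-\frac{|\delta(U)|}3-\frac{\lambda(U)}6 .
\]

\paragraph{Case 1.} If $|\delta(U)|\ge3$, then \eqref{eq:forest} follows at once.

\paragraph{Case 2.} If $|\delta(U)|=2$, then $\lambda(U)\ge2$ by Lemma~\ref{lem:count}, and \eqref{eq:forest} follows.

\paragraph{Case 3.} Otherwise $U$ is the set of all nodes, and $\lambda(U)\ge N/2+2$ by Lemma~\ref{lem:count}.
If $N\ge8$, then $\lambda(U)\ge6$, which suffices.
If $N\le6$, then $\lambda(U)\ge3$, and the exceptional thread lowers $x(E(U))$ by a further $1/2$, which again suffices.

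\medskip
The inequalities \eqref{eq:forest} and $x\ge0$ describe the forest polytope~\cite{Edm71}.
So $x$ is a convex combination of forests.
Extending each of them to a spanning tree gives a point $x'\ge x$ of the spanning tree polytope.
On each thread $e$, scale the values of the options down so that their sum becomes $1-x'_e$.
The resulting vector satisfies \eqref{eq:tree} and \eqref{eq:cap}, and it is at most $y$ in every coordinate.
Lemma~\ref{lem:integral} now gives the required random cutting.
\end{proof}

\begin{theorem}\label{thm:total}
Let $G$ be a $2$-connected claw-free graph with $n\ge118$ vertices.
Then there is a random spanning tree of $G$ in which every vertex is a leaf with probability at most $1/6$.
For any nonnegative vertex weights, a spanning tree $T$ with $w(T)\ge\frac56w(V)$ can be found in deterministic polynomial time.
\end{theorem}
\begin{proof}
Compute a frame by Lemma~\ref{lem:frame} and apply Operation~\ref{op:dissolve} as long as possible.

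Suppose that the final frame is a cycle, so that it gives a Hamiltonian cycle of $G$.
Deleting a uniformly random edge of this cycle makes each vertex a leaf with probability $2/n\le1/6$.
The algorithm deletes an edge whose ends have the least total weight.

Otherwise, Lemmas~\ref{lem:tree} and~\ref{lem:fractional} give the random tree.
They also show that a minimum-cost cutting has cost at most $w(V)/6$.
The algorithm finds such a cutting by Corollary~\ref{cor:solve}, and converts it to a tree by Lemma~\ref{lem:tree}.
The leaves of that tree weigh at most $w(V)/6$.
\end{proof}

\begin{theorem}\label{thm:approx}
MwIST has a deterministic polynomial-time $5/6$-approximation algorithm on connected claw-free graphs, and more generally on connected graphs all of whose blocks are claw-free.
\end{theorem}
\begin{proof}
The blocks of a claw-free graph are induced subgraphs, so they are claw-free.
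Solve each block with fewer than $118$ vertices exactly, by enumeration.
In every other block $B$, Theorem~\ref{thm:total} gives a tree with at least $5/6$ of the total $w_B$-weight, and hence at least $5/6$ of the optimum.
Lemma~\ref{lem:blocks} completes the proof.
\end{proof}

Finally, we show that the constant in Theorem~\ref{thm:total} is optimal.

\begin{theorem}\label{thm:tight}
For every $k\ge2$ there is a $2$-connected claw-free graph with $7k$ vertices and weights in $\{0,1\}$ such that $w(V)=6k$ and every spanning tree $T$ has $w(T)\le5k$.
\end{theorem}
\begin{proof}
Take $k$ disjoint $6$-cycles $C_i=a_i\,m_i\,c_i\,d_i\,m_i'\,b_i$ of vertices of weight $1$, with indices modulo $k$.
For each $i$, add a vertex $z_i$ of weight $0$ adjacent to $c_i$, $d_i$, $a_{i+1}$ and $b_{i+1}$.
The graph is $2$-connected.
It is claw-free because every neighborhood is a union of two cliques.

Suppose that a spanning tree has no leaf in $C_i$.
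Its edges incident with $C_i$ form a forest whose only possible leaves are $z_{i-1}$ and $z_i$.
This forest is therefore a path from $z_{i-1}$ to $z_i$ through all six vertices of $C_i$.
Since $m_i$ and $m_i'$ have degree two in the graph, the path contains the subpaths $a_im_ic_i$ and $b_im_i'd_i$.
By symmetry we may assume that it begins $z_{i-1},a_i,m_i,c_i$.
It must continue $d_i,m_i',b_i$, but $b_i$ is not adjacent to $z_i$.
This contradiction shows that each of the $k$ cycles contains a leaf.
\end{proof}

\section{Concluding remarks}

For claw-free graphs, the approximation ratio of MwIST has moved from $7/12$~\cite{CLWCW19} and $7/10$~\cite{ZZ26} to $5/6$.
Theorems~\ref{thm:total} and~\ref{thm:tight} determine the fraction of the total weight that can be guaranteed in large $2$-connected claw-free graphs.
They do not show that $5/6$ is the best approximation ratio.
A better ratio would, however, need an upper bound on the optimum of a block that is stronger than its total weight.

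Our method does not extend as it stands to all graphs.
In $K_{2,t}$, with weight $1$ on the $t$ vertices of degree two and $0$ elsewhere, the optimum is $1$ while the total weight is $t$.
So the total weight is of no use as a benchmark there.
We were not able to prove a ratio of $3/4$ for arbitrary graphs, and we leave this as the main open question.
Theorem~\ref{thm:exact} suggests one approach: find a spanning subgraph that satisfies its hypothesis and retains most of the optimum.

\end{document}
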